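# Multistage stochastic convex programs in quasi-polynomial time: a low-degree feedback approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multistage stochastic convex programs with independent noise, when both the horizon and the dimension are part of the input. We select the policy from a vector space spanned by products of a few bounded functions of the past noise. The resulting convex program has quasi-polynomial size, and its solution competes with the optimal policy for slightly stronger noise. For the root-mean-square of an arbitrary norm of the trajectory, we obtain a $(1+\varepsilon)$-approximation of the true optimum in quasi-polynomial time. We also show that the exponent in the size of the vector space has the optimal order for fixed $\varepsilon$, and that exact optimization is PSPACE-hard.

## 1. Introduction

Multistage stochastic programming is a standard model for planning under uncertainty, with applications to reservoirs, inventories and constrained control. With two stages it can be solved to moderate accuracy by sampling. With many stages and many state variables, its approximability is a long-standing question. Shapiro and Nemirovski [SN05] argued, without a formal proof, that such problems are intractable even at moderate accuracy. They recommended affine decision rules, while noting that the quality of these rules is in general unknown. In this article we show that, for independent noise, decision rules of logarithmic degree give a quasi-polynomial approximation scheme.

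To our knowledge, every previous general scheme is exponential in one of three parameters. Scenario-tree methods are exponential in the horizon [Sha06, SS12, LZ21]. Dual dynamic programming is exponential in the state dimension [Lan22, ZS22]. The recent first-order methods of [ZJ25, CCG25] avoid both, but they nest one level of simulation per iteration, and so are exponential in a power of Lipschitz constant times diameter over accuracy. Affine, polynomial and lifted decision rules [BGGN04, SB09, BK11, GWK15] are tractable, but their loss is usually estimated instance by instance [KWG11]. A priori bounds are known for special classes, such as two-stage robust problems [BG12]. On the negative side, two-stage problems are #P-hard at high accuracy [DS06, HKW16]. Dyer and Stougie [DS06] proved PSPACE-hardness when the distributions depend on earlier decisions, and left the standard multistage model open.

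Our contributions are the following, for $N$ independent noise sources with at most $S$ values each.

- For any convex cost with Lipschitz constant $L$ on a decision set of radius $R$, we compute a policy in time $(NS)^{O(\varepsilon^{-1}\log(2LR/\delta))}$, up to polynomial factors. Its cost exceeds the optimum of an $\varepsilon$-perturbed problem by at most $\delta$. For additive noise the perturbation just multiplies the noise by $1+\varepsilon$ (Theorem 3.1).
- For a norm cost in dimension $n$, we approximate the unperturbed optimum within a factor $1+\varepsilon$, with exponent $O(\varepsilon^{-1}\log(2n/\varepsilon))$ (Theorem 4.4).
- For sign noise and $N\ge n$, the smallest space of basis functions that guarantees a given constant factor for all norm costs has dimension $N^{\Theta(\log n)}$ (§5.1).
- Exact optimization is PSPACE-hard in the standard model (Proposition 5.3).

Our starting point is the idea of Chatterjee, Hokayem and Lygeros [CHL09]. They make the input a causal linear combination of bounded functions of the past noise, and find the coefficients by one static convex program. Their basis functions involve one noise vector each, and they do not study approximation guarantees. We admit products of such functions. The step we add is to average an optimal policy over partial resamplings of the noise. This preserves causality and convex constraints, and it damps long products geometrically.

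Low-degree approximation by resampling is familiar from Banach space theory [Pis80] and learning theory [KOS04, OD14], and a perturbed benchmark is used for learning in [CKK+24]. Our lower bound on the dimension builds on an example of Bourgain [Bou84].

Section 2 states the problem and Section 3 proves the main result. Section 4 specializes it to several classes of costs and noise. Section 5 treats sharpness, Section 6 gives examples, and Section 7 lists what remains open. The Appendix contains the standard facts we use and the proofs for Section 5.

### Notation

We write $[N]=\{1,\dots,N\}$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the Frobenius norm of a matrix, or the size of a set. For a random vector $g$ we put $\|g\|_{L^2}=(\mathbb E|g|^2)^{1/2}$. Euclidean projection onto a closed convex set $U$ is $\Pi_U$. Running times count real arithmetic operations (including square roots), random draws and oracle calls. Expected costs of computed policies include the randomness of the algorithm.

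## 2. Problem Statement

**Assumption 2.1.** The noise $w=(w_1,\dots,w_N)\in\mathbb R^k$ consists of independent random vectors of mean zero, called *sources*. Each takes at most $S\ge2$ values, with explicitly given probabilities. ◊

Let $W$ be the set of scenarios of positive probability. Nonzero means can be absorbed into the cost. Unbounded noise is treated in §4.3.

The decision $u=(u_1,\dots,u_T)\in\mathbb R^m$ is made in $T$ blocks, and block $t$ observes the sources in a given set $I_t\subseteq[N]$. Usually these sets increase with $t$, but we do not need this. A policy $u:W\to\mathbb R^m$ is *causal* if each $u_t$ depends only on $(w_i)_{i\in I_t}$. It is *admissible* if it also satisfies the hard constraints
$$u(w)\in U:=U_1\times\dots\times U_T\qquad\text{for all }w\in W.$$
The sets $U_t$ are nonempty, compact and convex, and $|u|\le R$ on $U$.

**Assumption 2.2.** For each $w\in W$ we are given a convex function $f_w:\mathbb R^m\times\mathbb R^k\to\mathbb R$ such that $u\mapsto f_w(u,w)$ is $L$-Lipschitz. Oracles return a subgradient of this map and the projection $\Pi_U$. ◊

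The problem is to minimize
$$J(u):=\mathbb E\,f_w\bigl(u(w),w\bigr)\tag{2.1}$$
over admissible policies.

The noise appears twice in (2.1). The second argument carries the dependence that is jointly convex with the decision, such as random right-hand sides. The subscript carries any other dependence, such as random prices or matrices. Every cost that is convex in $u$ can therefore be written in this way.

We call the problem *additive* if $f_w=f$ does not depend on the subscript. An example is any convex cost of the states and inputs of
$$x_{t+1}=\bar Ax_t+\bar Bu_t+\xi_t,\tag{2.2}$$
where $\xi_t$ is a linear function of the sources.

For $\rho\in[0,1]$, a *$\rho$-copy* $w'$ of $w$ is obtained by keeping each source with probability $\rho$ and otherwise redrawing it from its law, all independently. The pairs $(w,w')$ and $(w',w)$ have the same law, and
$$\mathbb E[w\mid w']=\rho w'.\tag{2.3}$$
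For $s\ge1$, let $w'$ be a $(1/s)$-copy and define the perturbed optimum
$$v(s):=\min_{u\text{ admissible}}\mathbb E\,f_{w'}\bigl(u(w),sw\bigr).\tag{2.4}$$
The minimum exists by compactness, and $v(1)$ is the optimal value of (2.1). In the additive case $v(s)$ is the optimal value when the noise is multiplied by $s$.

## 3. Main Result

For each source choose an orthonormal basis $e_i^0=1,e_i^1,e_i^2,\dots$ of the real functions of $w_i$, with respect to its law. The products
$$e_\alpha(w)=\prod_{i=1}^N e_i^{\alpha_i}(w_i)$$
form an orthonormal basis of the functions on $W$. The *support* of $\alpha$ is $\{i:\alpha_i\ne0\}$, and its size is the *degree* of $e_\alpha$. A function depends only on the sources in $I$ if and only if its expansion uses only supports contained in $I$.

Write $g^{(j)}$ for the part of degree exactly $j$ in the expansion of $g$, and put
$$\mathcal T_\rho g:=\sum_j\rho^jg^{(j)}.$$
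Checking on each $e_\alpha$ shows that, for $\rho\in[0,1]$ and a $\rho$-copy $w'$,
$$(\mathcal T_\rho g)(w')=\mathbb E[g(w)\mid w'].\tag{3.1}$$

Fix $d\ge1$, and let $e(w)\in\mathbb R^K$ list the basis functions of degree at most $d$. Then
$$\mathbb E|e(w)|^2=K\le\sum_{j\le d}\binom Nj(S-1)^j\le(NS)^d.$$
Call $\Theta\in\mathbb R^{m\times K}$ *causal* if its block row $t$ vanishes in every column whose support is not contained in $I_t$. We use the policies
$$u_\Theta(w):=\Pi_U\bigl(\Theta e(w)\bigr).$$
With $F(u,w):=f_w(u,w)+L\operatorname{dist}(u,U)$, the coefficients are selected by the convex program
$$\text{minimize }\ \Phi(\Theta):=\mathbb E\,F\bigl(\Theta e(w),w\bigr)\quad\text{subject to }\Theta\text{ causal},\ |\Theta|\le R.\tag{3.2}$$

**Theorem 3.1.** *Suppose that Assumptions 2.1 and 2.2 hold. Let $0<\varepsilon\le1$, $0<\delta\le LR$, and*
$$d=\left\lceil\frac{\ln(4LR/\delta)}{\ln(1+\varepsilon)}\right\rceil.$$

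*(i) For every causal $\Theta$, the policy $u_\Theta$ is admissible and $J(u_\Theta)\le\Phi(\Theta)$.*

*(ii) The optimal value of (3.2) is at most $v(1+\varepsilon)+\delta/2$.*

*(iii) A randomized algorithm with running time $(NS)^{O(d)}\operatorname{poly}(m,k)$ returns an admissible policy of expected cost at most $v(1+\varepsilon)+\delta$.*

*Proof.* (i) Since $U$ is a product, $\Pi_U$ acts block by block and preserves causality. The Lipschitz bound gives $f_w(\Pi_Uu,w)\le F(u,w)$ for all $u$.

(ii) Let $s\ge1$ and $\rho=1/s$. Let $u$ attain (2.4), and put $\bar u=\mathcal T_\rho u$. The operator $\mathcal T_\rho$ only rescales coefficients, so $\bar u$ is causal. By (3.1) the values of $\bar u$ are averages of points of $U$, so $\bar u$ is admissible. By (2.3) and (3.1),
$$\bigl(\bar u(w'),w'\bigr)=\mathbb E\bigl[(u(w),sw)\mid w'\bigr].$$
Conditionally on $w'$, the function $f_{w'}$ is fixed and convex. Jensen's inequality therefore gives
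$$J(\bar u)=\mathbb E\,f_{w'}\bigl(\bar u(w'),w'\bigr)\le\mathbb E\,f_{w'}\bigl(u(w),sw\bigr)=v(s).\tag{3.3}$$

Now take $s=1+\varepsilon$, and let $\Theta$ consist of the coefficients of $\bar u$ of degree at most $d$. It is causal, and $|\Theta|\le\|u\|_{L^2}\le R$. By orthogonality,
$$\|\bar u-\Theta e\|_{L^2}^2=\sum_{j>d}\rho^{2j}\|u^{(j)}\|_{L^2}^2\le\rho^{2d}R^2.$$
The function $F(\cdot,w)$ is $2L$-Lipschitz and equals $f_w(\cdot,w)$ on $U$. Hence
$$\Phi(\Theta)\le J(\bar u)+2LR\rho^d\le v(1+\varepsilon)+\delta/2.$$

(iii) Given $\Theta$, draw $w$ and take a subgradient $g$ of $F(\cdot,w)$ at $\Theta e(w)$. The matrix $g\,e(w)^{\mathsf T}$ has mean in $\partial\Phi(\Theta)$ and second moment at most $4L^2K$. Projection onto the feasible set of (3.2) consists of erasing the forbidden entries and rescaling if necessary.

By Fact A.1, $M=\lceil16K(LR/\delta)^2\rceil$ stochastic subgradient steps from $\Theta=0$ solve (3.2) with expected error at most $\delta/2$. Since $LR/\delta\le2^d$, the running time is as claimed. Parts (i) and (ii) give the bound on the cost. ∎

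The matrix $\Theta$ is computed once, off-line, and the policy meets the constraint $u\in U$ in every scenario. The horizon and the dimension affect the degree only through $\log(LR/\delta)$.

## 4. Various Cases of Costs and Noise

### 4.1. Guarantees against the unperturbed optimum

The perturbation can be traded for an additive error, or for a relative error at most noise levels.

**Corollary 4.1.** *Consider the setting of Theorem 3.1.*

*(i) Suppose that $f_w(u,\cdot)$ is $L'$-Lipschitz for all $w\in W$ and $u\in U$. Suppose also that changing source $i$ in the subscript changes $f_w(u,z)$ by at most $c_i$, for $u\in U$ and $z\in W$. Then the expected cost of the computed policy is at most*
$$v(1)+\varepsilon\Bigl(L'\,\mathbb E|w|+\sum_ic_i\Bigr)+\delta.$$

*(ii) In the additive case it is at most $v(1)+\varepsilon\bigl(v(2)-v(1)\bigr)+\delta$.*

*(iii) In the additive case, suppose that $f\ge0$ and that $f(\cdot,z)$ is $L$-Lipschitz for all $z$. Let $\eta,\gamma\in(0,1]$, let $\Lambda\ge\max\{1,\ln(1+v(4)/\delta)\}$, and take $\varepsilon=\eta\gamma/(4\Lambda)$. For all $s\in[1,2]$ outside a set of measure at most $\gamma$, the algorithm applied to the noise $sw$ has expected cost at most $(1+\eta)(v(s)+\delta)$.*

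*Proof.* For (i), insert an optimal policy of (2.1) into (2.4), and note that each source is redrawn with probability at most $\varepsilon$. For (ii), average the optimal policies for $s=1$ and $s=2$ with weights $1-\varepsilon$ and $\varepsilon$, and use the convexity of $f$.

For (iii), applying (3.3) to rescaled noise shows that $v$ is nondecreasing. Thus $\phi(s)=\ln(1+v(s)/\delta)$ is nondecreasing on $[1,4]$ with values in $[0,\Lambda]$, and
$$\int_1^2\bigl(\phi((1+\varepsilon)s)-\phi(s)\bigr)ds\le\int_1^2\bigl(\phi(s+2\varepsilon)-\phi(s)\bigr)ds\le2\varepsilon\Lambda.$$
The first integrand exceeds $\ln(1+\eta)\ge\eta/2$ on a set of measure at most $4\varepsilon\Lambda/\eta=\gamma$. Elsewhere $v((1+\varepsilon)s)+\delta\le(1+\eta)(v(s)+\delta)$. ∎

In (iii), for fixed $\eta$ and $\gamma$, the degree is of the order of a product of two logarithms. The running time is therefore still quasi-polynomial.

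### 4.2. Multistage linear programs

Let $v_{\rm LP}(s)$ be the optimal value of
$$\text{minimize }\ \mathbb E\langle c+s^{-1}Pw,\,u\rangle\quad\text{subject to }u\text{ admissible},\ \ Gu\ge h+sHw\ \text{ on }W.\tag{4.1}$$
For $s=1$ this is a multistage linear program with random prices and right-hand sides. Its constraints may couple all the stages.

**Corollary 4.2.** *Suppose that Assumption 2.1 holds, that $|c+Pw|\le C$ on $W$, and that (4.1) is feasible for $s=1+\varepsilon$. Let $0<\delta\le CR$. With $\lambda=1+2CR/\delta$ and $L=C+\lambda|G|$, the algorithm of Theorem 3.1 yields an admissible policy such that*
$$\mathbb E\langle c+Pw,u\rangle\le v_{\rm LP}(1+\varepsilon)+\delta,\qquad\mathbb E\bigl|(h+Hw-Gu)^+\bigr|\le\delta.$$

*Proof.* Take $f_w(u,z)=\langle c+Pw,u\rangle+\lambda|(h+Hz-Gu)^+|$. Since $\mathbb E[w'\mid w]=w/s$, we have $v(s)\le v_{\rm LP}(s)\le CR$ for $s=1+\varepsilon$. Theorem 3.1 gives
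$$\mathbb E\langle c+Pw,u\rangle+\lambda\,\mathbb E|(h+Hw-Gu)^+|\le v_{\rm LP}(1+\varepsilon)+\delta.$$
The first claim follows because the penalty is nonnegative. The second follows because the linear term is at least $-CR$. ∎

### 4.3. Unbounded noise

As in [CHL09], we handle unbounded noise by saturating it before it enters the policy.

**Corollary 4.3.** *Consider an additive problem whose sources are independent centered real random variables of variance at most $\sigma^2$, where $\sigma>0$. Let $f$ be $L$-Lipschitz in each of its two arguments, and define $v(s)$ as an infimum over measurable admissible policies. Then Theorem 3.1(iii) holds with cost bound $v(1+\varepsilon)+2\delta$ and with $S\le3+16(\sigma LN/\delta)^2$. The algorithm needs only the probabilities and conditional means of at most $S$ intervals for each source.*

*Proof.* Put $b=4\sigma^2LN/\delta$ and $\tau=\delta/(2LN)$. Partition $\mathbb R$ into the two half-lines outside $[-b,b]$ and $\lceil2b/\tau\rceil$ intervals of length at most $\tau$. Let $\bar w_i$ be the conditional mean of $w_i$ given its cell. Then
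$$\mathbb E|w_i-\bar w_i|\le\tau+2\,\mathbb E\bigl[|w_i|\mathbf 1_{|w_i|>b}\bigr]\le\tau+\frac{2\sigma^2}b=\frac\delta{LN}.$$
A policy designed for $\bar w$ therefore costs at most $\delta$ more under $w$.

Conversely, let $u$ be admissible for $w$. By independence, $\mathbb E[u\mid\bar w]$ is admissible for $\bar w$, and $\mathbb E[w\mid\bar w]=\bar w$. By Jensen's inequality the optimal value for the noise $s\bar w$ is at most $v(s)$. It remains to apply Theorem 3.1 to $\bar w$. ∎

### 4.4. Norm costs

Let $\|\cdot\|$ be any norm on $\mathbb R^n$, and write $|||g|||=(\mathbb E\|g\|^2)^{1/2}$. Consider the problem
$$\text{minimize }\ V(u):=|||y|||,\quad y=a+Dw+Bu(w),\quad\text{over all causal }u.\tag{4.2}$$
There is no constraint set here, but the output $y$ may include the inputs. The attainable outputs form a finite-dimensional affine space, so the minimum $V^*$ is attained.

We suppose that coordinates are given in which
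$$|y|\le\|y\|\le\kappa|y|.$$
By Fact A.2, coordinates with $\kappa=\sqrt n$ always exist. For the $\ell_p$ norms a rescaling suffices.

**Theorem 4.4.** *Suppose that Assumption 2.1 holds. Let $0<\varepsilon\le1$ and $d=\lceil\ln(4\kappa/\varepsilon)/\ln(1+\varepsilon/8)\rceil$. Then some causal policy $\Theta e(w)$ has cost at most $(1+\varepsilon/2)V^*$. Given an oracle for the norm and its subgradients, a randomized algorithm finds a causal policy of expected cost at most $(1+\varepsilon)V^*$ in time $(NS)^{O(d)}\operatorname{poly}(n,m,k)$.*

*Proof.* Let $u$ be optimal, with output $y$. For $\rho\in(0,1]$ and any $d\ge1$, the policy
$$\tilde u=u^{(0)}+\sum_{j=1}^d\rho^{j-1}u^{(j)}$$
is causal. The operation $u\mapsto\tilde u$ fixes functions of degree at most one, and $a+Dw$ is such a function. The output of $\tilde u$ is therefore
$$\tilde y=\rho^{-1}\mathcal T_\rho y-(\rho^{-1}-1)\,\mathbb Ey-\sum_{j>d}\rho^{j-1}y^{(j)}.$$
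By Jensen's inequality, neither $\mathcal T_\rho$ nor $\mathbb E$ increases $|||\cdot|||$. Hence
$$V(\tilde u)\le(2\rho^{-1}-1)V^*+\Big|\Big|\Big|\sum_{j>d}\rho^{j-1}y^{(j)}\Big|\Big|\Big|.\tag{4.3}$$
By orthogonality the last term is at most $\kappa\rho^d\|y\|_{L^2}\le\kappa\rho^dV^*$. Taking $\rho=(1+\varepsilon/8)^{-1}$ proves the first claim.

For the algorithm we optimize over the coefficients of the output. Let $\mathcal A$ be the affine space of matrices $Y\in\mathbb R^{n\times K}$ such that $Ye(w)=a+Dw+B\Theta e(w)$ on $W$ for some causal $\Theta$. This is a separate linear condition on each column of $Y$.

Let $Y_0$ be the point of $\mathcal A$ nearest the origin, and put $Q=|Y_0|$. Truncating the optimal policy at degree $d$ shows that $Q\le\|y\|_{L^2}$. Thus
$$Q\le V^*\le\kappa Q.$$
If $Q=0$ we use $Y_0$. Otherwise we minimize $\Psi(Y)=\mathbb E\|Ye(w)\|^2$ over $\{Y\in\mathcal A:|Y|\le2\kappa Q\}$. This set is a ball in $\mathcal A$ centered at $Y_0$, of radius at most $2\kappa Q$. It contains the coefficients of $\tilde y$.

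Following [CM17], we draw $w$ with density $|e(w)|^2/K$ relative to its law. To do so, pick one of the $K$ indices $\alpha$ uniformly and sample the product law with density $e_\alpha^2$. For a subgradient $g$ of the norm at $Ye(w)$, put
$$Z=\frac{2K\,\|Ye(w)\|}{|e(w)|^2}\;g\,e(w)^{\mathsf T}.$$
Under this sampling law $Z$ has mean in $\partial\Psi(Y)$. Since $|g|\le\kappa$, its second moment is at most $4K\kappa^2\Psi(Y)\le16K\kappa^6Q^2$.

By Fact A.1, $\lceil64K\kappa^8/\varepsilon^2\rceil$ steps from $Y_0$ leave an expected error of at most $\varepsilon Q^2$. This number of steps is $(NS)^{O(d)}$, because $\kappa/\varepsilon\le2^d$. The expected value of $\Psi$ at the result is at most
$$\bigl((1+\varepsilon/2)^2+\varepsilon\bigr)(V^*)^2\le(1+\varepsilon)^2(V^*)^2.$$
We recover $\Theta$ from $Y$ by linear algebra, and Jensen's inequality bounds its expected cost. ∎

### Comparison with nested first-order methods

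Among general algorithms, those of [ZJ25, CCG25] are the closest to ours. They allow dependent noise, need no perturbation, and are faster when $LR/\delta$ is bounded. That ratio typically grows polynomially, however, for peak costs in high dimension and for stiff penalties such as the one in Corollary 4.2. Their bounds are then exponential in a power of the problem size, while ours are quasi-polynomial for fixed $\varepsilon$. The running time in Theorem 4.4 does not depend on the magnitudes of $a$, $B$ and $D$ at all.

## 5. Sharpness Analysis

In this section the sources are independent uniform signs, so $W=\{-1,1\}^N$. The proofs are in the Appendix.

### 5.1. The size of the vector space

The next two results determine how the approximation factor depends on the size of the basis.

**Proposition 5.1.** *For all $n\ge2$ and $d\ge1$, problem (4.2) has a causal policy of degree at most $d$ and cost at most*
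$$20\max\Bigl\{1,\frac{\ln n}{2d}\Bigr\}V^*.$$

For $d=1$ this is Pisier's bound on the Rademacher projection [Pis80], read as a statement about affine policies. No other choice of basis functions does substantially better.

**Proposition 5.2.** *Let $q=\lfloor(\ln n)/3\rfloor\ge5$, $N\ge2q^2$ and $d\ge1$. Let $\mathcal H$ be any vector space of real functions on $W$ with*
$$\dim\mathcal H\le\frac1n\binom N{d+1}.$$
*Then there is a problem (4.2), with at most $n$ outputs and with $V^*>0$, in which every policy with components in $\mathcal H$ has cost at least $\frac q{6d}V^*$.*

Fix a factor $C>1$, and let $N\ge n\to\infty$. By Theorem 4.4, a single space of dimension $N^{O(\log n)}$ achieves the factor $C$ on every problem (4.2) with at most $n$ outputs. Proposition 5.2, with $d$ the largest integer below $q/(6C)$, shows that every such space has dimension $N^{\Omega(\log n)}$. The optimal dimension is therefore $N^{\Theta(\log n)}$.

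This lower bound concerns bases chosen independently of the cost. It is not a lower bound for arbitrary algorithms.

### 5.2. Exact optimization

**Proposition 5.3.** *For problem (4.2) with the $\ell_\infty$ norm, rational data and increasing sets $I_t$, deciding whether $V^*=1$ is PSPACE-hard. The same holds for the objective $\mathbb E\|y\|_\infty$.*

Minimizing $\mathbb E\|y\|_\infty$ is a multistage stochastic linear program, with one extra last-stage variable bounding the coordinates of $\pm y$. Its matrices are deterministic, and its noise does not depend on the decisions. This answers the question left open in [DS06]. The reduction is a linear-programming analogue of the hardness of quantified formulas whose existential part is Horn [FKK90].

## 6. Examples

**Example 6.1 (Peak regulation).** Consider (2.2) with $n_x$ states, $n_u$ inputs and perfect state observation. Let the components of the $\xi_t$ be independent signs. We minimize the root-mean-square of the largest absolute value of any state or input coordinate over $T$ steps.

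This is (4.2) with $N=Tn_x$, $n=(T+1)n_x+Tn_u$ and the $\ell_\infty$ norm. Theorem 4.4 gives a controller within a factor $1+\varepsilon$ of the best nonlinear state feedback, in time $n^{O(\varepsilon^{-1}\log(n/\varepsilon))}$. No stability assumption on $\bar A$ is needed. △

**Example 6.2 (Quadratic cost and bounded inputs).** Take (2.2) with zero initial state, finite-valued noise, a positive semidefinite quadratic cost $f$, and a compact convex input set at each stage. Let $L$ bound the Lipschitz constants of $f(\cdot,w)$ on $U$ for $w\in W$. The function
$$\tilde f(u,z)=\min_{u'\in U}\bigl\{f(u',z)+L|u-u'|\bigr\}$$
is jointly convex and $L$-Lipschitz in $u$. It is at most $f$ for $u\in U$, and equals $f$ on $U\times W$.

Since $f(u,sw)=s^2f(u/s,w)$, Theorem 3.1 applied to $\tilde f$ gives a policy that always respects the input bounds and has expected cost at most
$$(1+\varepsilon)^2\,\mathrm{OPT}\bigl(U/(1+\varepsilon)\bigr)+\delta.$$
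Here $\mathrm{OPT}(U')$ is the optimal cost over all causal policies with values in $U'$. △

## 7. Conclusion and Future Directions

Causal combinations of logarithmic-degree products of the past noise give a quasi-polynomial approximation scheme for multistage stochastic convex programs with independent sources. For norm costs the guarantee is a factor $1+\varepsilon$ against the true optimum. For fixed $\varepsilon$, no basis chosen in advance improves the order of the exponent.

Three limitations remain. First, our exponent is proportional to $1/\varepsilon$ up to logarithms, and we neither obtain nor exclude a polynomial-time scheme. Second, for general costs the comparison is with $v(1+\varepsilon)$, which can be far above $v(1)$ when a problem is close to infeasible. Coupling constraints are then met only to a tolerance, as in Corollary 4.2. Third, dependent noise is covered only when it is given as a function of independent sources. Removing any of these restrictions is a natural next step.

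## References

[BG12] D. Bertsimas and V. Goyal, *On the power and limitations of affine policies in two-stage adaptive optimization*, Math. Program. 134 (2012).

[BGGN04] A. Ben-Tal, A. Goryashko, E. Guslitzer, and A. Nemirovski, *Adjustable robust solutions of uncertain linear programs*, Math. Program. 99 (2004).

[BK11] D. Bampou and D. Kuhn, *Scenario-free stochastic programming with polynomial decision rules*, IEEE Conference on Decision and Control, 2011.

[Bou84] J. Bourgain, *On martingales transforms in finite dimensional lattices with an appendix on the K-convexity constant*, Math. Nachr. 119 (1984).

[BS92] J. Bruck and R. Smolensky, *Polynomial threshold functions, AC⁰ functions, and spectral norms*, SIAM J. Comput. 21 (1992).

[CCG25] S. Cetin, Y. Chen, and D. A. Goldberg, *Online stochastic packing with general correlations*, preprint, 2025.

[CHL09] D. Chatterjee, P. Hokayem, and J. Lygeros, *Stochastic receding horizon control with bounded control inputs: a vector space approach*, arXiv:0903.5444, 2009.

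[CKK+24] G. Chandrasekaran, A. Klivans, V. Kontonis, R. Meka, and K. Stavropoulos, *Smoothed analysis for learning concepts with low intrinsic dimension*, Conference on Learning Theory, 2024.

[CM17] A. Cohen and G. Migliorati, *Optimal weighted least-squares methods*, SMAI J. Comput. Math. 3 (2017).

[DS06] M. Dyer and L. Stougie, *Computational complexity of stochastic programming problems*, Math. Program. 106 (2006).

[FKK90] A. Flögel, M. Karpinski, and H. Kleine Büning, *Subclasses of quantified Boolean formulas*, Computer Science Logic, 1990.

[GWK15] A. Georghiou, W. Wiesemann, and D. Kuhn, *Generalized decision rule approximations for stochastic programming via liftings*, Math. Program. 152 (2015).

[HKW16] G. A. Hanasusanto, D. Kuhn, and W. Wiesemann, *A comment on "Computational complexity of stochastic programming problems"*, Math. Program. 159 (2016).

[KOS04] A. Klivans, R. O'Donnell, and R. Servedio, *Learning intersections and thresholds of halfspaces*, J. Comput. System Sci. 68 (2004).

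[KWG11] D. Kuhn, W. Wiesemann, and A. Georghiou, *Primal and dual linear decision rules in stochastic and robust optimization*, Math. Program. 130 (2011).

[Lan22] G. Lan, *Complexity of stochastic dual dynamic programming*, Math. Program. 191 (2022).

[LZ21] G. Lan and Z. Zhou, *Dynamic stochastic approximation for multi-stage stochastic optimization*, Math. Program. 187 (2021).

[NJLS09] A. Nemirovski, A. Juditsky, G. Lan, and A. Shapiro, *Robust stochastic approximation approach to stochastic programming*, SIAM J. Optim. 19 (2009).

[OD14] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[Pis80] G. Pisier, *Un théorème sur les opérateurs linéaires entre espaces de Banach qui se factorisent par un espace de Hilbert*, Ann. Sci. École Norm. Sup. 13 (1980).

[SB09] J. Skaf and S. Boyd, *Nonlinear Q-design for convex stochastic control*, IEEE Trans. Automat. Control 54 (2009).

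[Sha06] A. Shapiro, *On complexity of multistage stochastic programs*, Oper. Res. Lett. 34 (2006).

[SM73] L. J. Stockmeyer and A. R. Meyer, *Word problems requiring exponential time*, ACM Symposium on Theory of Computing, 1973.

[SN05] A. Shapiro and A. Nemirovski, *On complexity of stochastic programming problems*, in Continuous Optimization, Springer, 2005.

[SS12] C. Swamy and D. B. Shmoys, *Sampling-based approximation algorithms for multistage stochastic optimization*, SIAM J. Comput. 41 (2012).

[ZJ25] J. Zhang and P. Jaillet, *Efficient online mirror descent stochastic approximation for multi-stage stochastic programming*, preprint, 2025.

[ZS22] S. Zhang and X. A. Sun, *Stochastic dual dynamic programming for multistage stochastic mixed-integer nonlinear optimization*, Math. Program. 196 (2022).

## Appendix

### A.1. Some standard facts

**Fact A.1** (Stochastic subgradient method [NJLS09]). Let $\Phi$ be a finite convex function on a Euclidean space. Let $\mathcal C$ be a compact convex set lying within distance $r$ of a point $x_1\in\mathcal C$. Suppose that at each $x\in\mathcal C$ we can draw a vector with mean in $\partial\Phi(x)$ and second moment at most $\Gamma^2$. Run the projected subgradient method from $x_1$ with step size $r/(\Gamma\sqrt M)$. Then the average $\bar x$ of the first $M$ iterates satisfies $\mathbb E\Phi(\bar x)\le\min_{\mathcal C}\Phi+r\Gamma/\sqrt M$.

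**Fact A.2** (John). Every norm on $\mathbb R^n$ satisfies $|y|\le\|y\|\le\sqrt n\,|y|$ after a linear change of coordinates.

**Fact A.3** (Two-constants theorem). Let $\varphi$ be a polynomial with $|\varphi|\le1$ on $[-1,1]$ and $|\varphi|\le\kappa$ on the closed unit disc, where $\kappa\ge1$. Then $|\varphi(z)|\le\kappa^{4|z|/\pi}$ for $|z|\le1$.

Indeed, $\ln|\varphi|$ is subharmonic, and in either half-disc the harmonic measure of the semicircle at $z$ is
$$\frac2\pi\arctan\frac{2|\operatorname{Im}z|}{1-|z|^2}\le\frac4\pi\arctan|z|\le\frac4\pi|z|.$$

**Fact A.4** (Bernstein). A real polynomial $p$ of degree at most $d$ satisfies $|p'(0)|\le d\max_{[-1,1]}|p|$.

**Fact A.5** (Hoeffding). The average of $\ell$ independent random variables in $[-\beta,\beta]$ differs from its mean by more than $1$ with probability at most $2\exp(-\ell/(2\beta^2))$.

### A.2. Proof of the upper bound on the factor

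*Proof of Proposition 5.1.* Choose coordinates with $\kappa=\sqrt n$, and put $\Lambda=\ln\kappa$. Let $y$ be the optimal output.

For sign noise and $z\in[-1,1]$, the operator $\mathcal T_z$ averages over independent sign flips, each of probability $(1-z)/2$. Hence $|||\mathcal T_zy|||\le V^*$ on this whole interval.

Let $\zeta:W\to\mathbb R^n$ satisfy $|\mathbb E\langle\zeta,g\rangle|\le|||g|||$ for all $g$. Then $\|\zeta\|_{L^2}\le\kappa$. Consider the polynomial
$$\varphi(z)=\sum_jz^j\,\mathbb E\langle\zeta,y^{(j)}\rangle.$$
It is bounded by $V^*$ on $[-1,1]$. On the unit disc it is bounded by
$$\sum_j\|\zeta^{(j)}\|_{L^2}\|y^{(j)}\|_{L^2}\le\kappa V^*.$$
For $j\ge1$, apply Fact A.3 and Cauchy's estimate on the circle of radius $\min\{1,j/\Lambda\}$, and take the supremum over $\zeta$. Since $\exp(4/\pi)<4$, we obtain
$$|||y^{(j)}|||\le\bigl(4\max\{1,\Lambda/j\}\bigr)^jV^*.$$

Now let $\rho^{-1}=8\max\{1,\Lambda/d\}$. For $j>d$ we have $\rho^j|||y^{(j)}|||\le2^{-j}V^*$. The last term of (4.3) is therefore at most $V^*/(2\rho)$, and $V(\tilde u)\le\frac52\rho^{-1}V^*$, as claimed. ∎

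### A.3. Proof of the lower bound on the dimension

*Proof of Proposition 5.2.* Put $r=q^2$, and write $\chi_A(x)=\prod_{j\in A}x_j$.

*Step 1: a bounded polynomial with few terms and a large linear part.* This is Bourgain's example [Bou84], sparsified by sampling as in [BS92]. On $\{-1,1\}^r$ let
$$g(x)=\operatorname{Im}\prod_{j=1}^r\Bigl(1+\frac{\mathrm i\,x_j}q\Bigr)=\frac1q\sum_jx_j+g_1(x).$$
Then $|g|\le(1+1/r)^{r/2}<2$. All monomials of $g_1$ have degree at least three, and the sum $\beta$ of their absolute coefficients is at most $(1+1/q)^r\le\exp(q)$.

Sample $\ell=\lceil2(r+1)\exp(2q)\rceil$ monomials of $g_1$ independently, with probabilities proportional to their absolute coefficients. Give each the coefficient $\pm\beta$, with its original sign, and average them. The result has mean $g_1$. By Fact A.5 it is within $1$ of $g_1$ at all $2^r$ points, except with probability at most $2^{r+1}\exp(-r-1)<1$.

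Hence there is a polynomial
$$\hat g(x)=\frac1q\sum_jx_j+\sum_{A\in\mathcal S}b_A\chi_A(x),\qquad\max_x|\hat g(x)|\le3,$$
where $\mathcal S$ consists of at most $\ell$ sets, each of size at least three. For $q\ge5$,
$$r+\ell\le3(q^2+1)\exp(2q)\le\exp(3q)\le n.$$

*Step 2: placing the polynomial among the sources.* Let $P_{\mathcal H}$ be the orthogonal projection onto $\mathcal H$ in $L^2(W)$. The characters form an orthonormal basis, so
$$\sum_{A\subseteq[N]}\|P_{\mathcal H}\chi_A\|_{L^2}^2=\dim\mathcal H.$$
Let $\pi:[r]\to[N]$ be a uniformly random injection. If $A\subseteq[r]$ and $|A|>d$, then $|A|\le N/2$, and the mean of $\|P_{\mathcal H}\chi_{\pi(A)}\|_{L^2}^2$ is at most $\dim\mathcal H/\binom N{d+1}\le1/n$. We can therefore fix $\pi$ such that
$$\sum_{A\in\mathcal S,\ |A|>d}\|P_{\mathcal H}\chi_{\pi(A)}\|_{L^2}^2\le1.\tag{A.1}$$

*Step 3: the problem.* The output space is the span of the $x_j$ and the $\chi_A$, $A\in\mathcal S$, with the supremum norm on $\{-1,1\}^r$. There is one input $u_A$ for each $A\in\mathcal S$, and it observes all sources. The output is the function
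$$y_w(x)=\frac1q\sum_jw_{\pi(j)}x_j+\sum_{A\in\mathcal S}u_A(w)\chi_A(x).$$
The policy $u_A=b_A\chi_{\pi(A)}$ gives $y_w(x)=\hat g\bigl((w_{\pi(j)}x_j)_j\bigr)$, so $V^*\le3$. For any policy, Parseval's identity in $x$ gives
$$1+\sum_A\|u_A\|_{L^2}^2\le V(u)^2.\tag{A.2}$$
In particular $V^*\ge1$.

*Step 4: policies from $\mathcal H$.* Suppose that every $u_A$ lies in $\mathcal H$, and put $c_A=\mathbb E[u_A\chi_{\pi(A)}]$. The polynomial
$$\mathbb E\,y_w\bigl((w_{\pi(j)}x_j)_j\bigr)=\frac1q\sum_jx_j+\sum_Ac_A\chi_A(x)$$
is bounded by $V(u)$ on $\{-1,1\}^r$. We have $|c_A|\le\|u_A\|_{L^2}\|P_{\mathcal H}\chi_{\pi(A)}\|_{L^2}$. By (A.1), (A.2) and the Cauchy–Schwarz inequality, $\sum_{|A|>d}|c_A|\le V(u)$.

The part of this polynomial of degree at most $d$ is thus bounded by $2V(u)$ on $\{-1,1\}^r$. By multilinearity the same bound holds on $[-1,1]^r$. Its restriction to the diagonal $x=(t,\dots,t)$ has degree at most $d$, and derivative $r/q=q$ at $t=0$. Fact A.4 gives $q\le2dV(u)$. Since $V^*\le3$, the claim follows. ∎

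### A.4. Proof of hardness

*Proof of Proposition 5.3.* It is PSPACE-complete to decide the truth of $\mathsf Q_1z_1\cdots\mathsf Q_Nz_N\,\psi$, where each $\mathsf Q_t$ is $\exists$ or $\forall$ and $\psi$ is in conjunctive normal form with at most three literals per clause [SM73].

Put $z_t=(1+w_t)/2$ and $x_0=1$. For each $t$ introduce decisions $p_t^0,p_t^1$, which observe $w_1,\dots,w_{t-1}$, and a decision $x_t$, which also observes $w_t$. Impose the following constraints:

- all decisions lie in $[0,1]$;
- $p_t^0+p_t^1\ge x_{t-1}$ if $\mathsf Q_t=\exists$;
- $p_t^0\ge x_{t-1}$ and $p_t^1\ge x_{t-1}$ if $\mathsf Q_t=\forall$;
- $x_t\ge p_t^0-z_t$ and $x_t\ge p_t^1-(1-z_t)$;
- for each clause, $x_N$ is at most the number of its true literals.

These constraints are affine in the decisions and $w$. We claim that a causal policy satisfies them in every scenario if and only if the formula is true.

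Suppose that the formula is true. We keep $x_t\in\{0,1\}$, with $x_t=1$ only if the formula remains true after substituting $z_1,\dots,z_t$. If $x_{t-1}=0$, set $p_t^0=p_t^1=0$. If $x_{t-1}=1$, set $p_t^b=1$ when substituting $z_t=b$ keeps the formula true, and $p_t^b=0$ otherwise. Then set $x_t=p_t^{z_t}$. All the constraints hold.

Suppose that the formula is false and that a feasible causal policy exists. We construct a scenario in which, at every step, $x_t>0$ and the remaining formula is false. At an existential step both substitutions are false and some $p_t^b$ is positive. At a universal step both $p_t^b$ are positive and some substitution is false. In either case there is a value $b$ with both properties. The $p_t^b$ do not depend on $w_t$, so we may take $z_t=b$, which gives $x_t\ge p_t^b>0$. At the end some clause has no true literal. This forces $x_N\le0$, a contradiction, and the claim follows.

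Write the constraints as $\lambda_j(u,w)\ge0$. Each $\lambda_j$ is at most $3$ when the decisions lie in $[0,1]$. The system is therefore equivalent to $|\lambda_j/2-1|\le1$ for all $j$. Let $y$ have the coordinates $\lambda_j/2-1$ and one further coordinate equal to $1$. Then $\|y\|_\infty\ge1$, with equality exactly when all the constraints hold.For both objectives the minimum is attained. It therefore equals $1$ if and only if the formula is true. ∎
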